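\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[textwidth=15.5cm,textheight=22cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{A direct comparison of the Goodwillie and Weiss towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
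\noindent
Let $F$ be an analytic functor from finite based complexes to based spaces. Barnes and Eldred proved that the Goodwillie tower of $F$, evaluated on the spheres $S^V$, is equivalent to the Weiss tower of $V\mapsto F(S^V)$.

We give a short proof of this theorem from two explicit maps and an induction over the simplices of a triangulated sphere. From the two calculi we use only the construction and universal property of the approximations. The proof gives a strictly commuting map of towers, and it applies whether or not $F$ is analytic.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The homotopy functor calculus of Goodwillie \cite{G2,G3} approximates a functor $F$ of spaces by a tower of $n$-excisive functors $P_nF$. The orthogonal calculus of Weiss \cite{W,Werr} approximates a functor $E$ of real inner product spaces by a tower of $n$-polynomial functors $\TT_nE$. One-point compactification links the two theories. From $F$ we obtain the functor $S^*F\colon V\mapsto F(S^V)$, and under it the two towers $\{S^*P_nF\}$ and $\{\TT_nS^*F\}$.

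Barnes and Eldred \cite[Theorem 3.5]{BE} proved that these towers are equivalent when $F$ is analytic. Theirs is the only general proof we know of, and it has three stages. The classification theorems of both calculi show that $S^*$ preserves homogeneous functors. Goodwillie's delooping of the layers and an induction up the tower then show that $S^*$ takes excisive functors to polynomial ones. Finally, connectivity estimates identify $S^*P_nF$ with $\TT_nS^*F$. Analyticity enters at this last stage, and they caution that the towers may differ without it.

Our argument needs none of these stages. Each approximation is obtained by iterating a single construction, so we compare the constructions before iterating them. We write down natural maps
\[
F\lra T_nF\overset{\alpha}{\lra}A_nF\overset{\beta}{\lra}C_nF .
\]
Here $T_n$ is Goodwillie's construction, $A_n$ restricts on spheres to Weiss's construction, and $C_nF$ is a finite homotopy limit which is equivalent to $F$ when $F$ is $n$-excisive. The geometric input is that any $n$ vectors of $\R^{n+1}$ are orthogonal to some line. Once these maps exist, the comparison is a diagram chase.

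Several ingredients come from earlier work. Anel, Biedermann, Finster and Joyal \cite{ABFJ} describe the constructions of Goodwillie and Weiss uniformly in terms of join powers, and $\alpha$ is the map that this description suggests. Lemma \ref{lem:cover} is a finite simplicial version of Weiss's theorem that polynomial functors in manifold calculus satisfy descent for $n$-covers \cite[Theorem 5.2]{Wemb}, see also \cite{BW}. Avoiding connectivity hypotheses by factoring a map through a cartesian cube is an idea of Goodwillie \cite[Lemma 1.9]{G3}, streamlined by Rezk \cite{R}. What we believe to be new is the map $\beta$ and the resulting proof.

Section \ref{sec:background} recalls the approximations and states the results we quote. Section \ref{sec:towers} constructs $\alpha$ (Proposition \ref{prop:alpha}) and $\beta$ (Proposition \ref{prop:beta}) and proves Theorem \ref{thm:main}: for every $F$, analytic or not, $\alpha$ induces an equivalence of towers $S^*P_nF\to\TT_nS^*F$. In Section \ref{sec:app} we read off the consequences for layers and convergence. In particular, the results of the first two stages of \cite{BE} become corollaries.

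\section{Background}\label{sec:background}

In this section we fix notation and recall the two towers. We work in the setting of \cite{BE}. All spaces are compactly generated weak Hausdorff, and $\Top$ is the category of based spaces.

\subsection{The functor categories}

Let $\W$ be the category of finite based CW complexes and $\W\Top$ the category of $\Top$-enriched functors $\W\to\Top$. Such functors preserve homotopies, and hence weak equivalences. Let $\J$ be the category of finite dimensional real inner product spaces and linear isometric embeddings, and $\J_0\Top$ the category of continuous functors $\J\to\Top$. The \textbf{restriction} $S^*\colon\W\Top\to\J_0\Top$ is given by $S^*F(V)=F(S^V)$.

An \textbf{equivalence} of functors is an objectwise weak homotopy equivalence. Equivalences have the \textbf{two-out-of-six property}: if $gf$ and $hg$ are equivalences, then so are $f$, $g$ and $h$. Indeed, at each object $g$ has both a left and a right inverse in the homotopy category.

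We write $[n]=\{0,\dots,n\}$, $S(W)$ for the unit sphere of $W\in\J$, and $\Delta^B$ for the simplex with vertex set $B$. Let $G$ be a cube of spaces, indexed by the subsets of a finite set $I$. Our model for $\holim_{\emptyset\neq B\subseteq I}G(B)$ is the space of families of maps $\Delta^B\to G(B)$ that are compatible with inclusions of subsets. The cube is \textbf{cartesian} if the map from $G(\emptyset)$ to this space is a weak equivalence. It is \textbf{strongly cocartesian} if all its square faces are homotopy pushouts. A functor $F\in\W\Top$ is \textbf{$n$-excisive} if it takes strongly cocartesian $(n+1)$-cubes to cartesian cubes.

\begin{definition}
For a finite unbased complex $K$, let $K^\diamond$ be its unreduced suspension, with poles $0$ and $\infty$ and basepoint $\infty$. Thus $\emptyset^\diamond=S^0$ and $S(W)^\diamond=S^W$. For $F\in\W\Top$ and $X\in\W$, put
\[
F_X(K)=F(X\wedge K^\diamond).
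\]
\end{definition}

This is a continuous functor of $K$, with $F_X(\emptyset)=F(X)$. The space $X\wedge K^\diamond$ is the reduced join of $X$ and $K$. It is obtained from the ordinary join by collapsing a cone, so the two joins are naturally homotopy equivalent.

\subsection{The two approximations}

Let $\Phi$ be an endofunctor of $\W\Top$ or $\J_0\Top$ with a natural transformation $\eta\colon\id\to\Phi$, called its \textbf{unit}. We write $\Phi^\infty F$ for the mapping telescope of
\[
F\xrightarrow{\ \eta_F\ }\Phi F\xrightarrow{\ \eta_{\Phi F}\ }\Phi^2F\lra\cdots ,
\]
and $\eta\colon F\to\Phi^\infty F$ for the inclusion of the first term. A natural transformation $\phi\colon\Phi\to\Psi$ is \textbf{unital} if it commutes with the units. In that case the maps $\phi^k\colon\Phi^kF\to\Psi^kF$ given by $\phi^0=\id$ and $\phi^{k+1}=\phi_{\Psi^kF}\circ\Phi(\phi^k)$ form a map of sequences. They induce a unital map $\Phi^\infty\to\Psi^\infty$, which we again call $\phi$. This operation respects composition.

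\begin{definition}
For $F\in\W\Top$ and $E\in\J_0\Top$, put
\[
T_nF(X)=\holim_{\emptyset\neq B\subseteq[n]}F_X(B),
\qquad
\tau_nE(V)=\holim_{0\neq U\subseteq\R^{n+1}}E(V\oplus U),
\]
where the second homotopy limit is taken over a topological poset. The units are induced by $\emptyset\subset B$ and $0\subset U$. The functor $E$ is \textbf{$n$-polynomial} if $E\to\tau_nE$ is an equivalence. The \textbf{approximations} are $P_n=T_n^\infty$ and $\TT_n=\tau_n^\infty$.
\end{definition}

One may also form these telescopes along the maps $\Phi^k(\eta_F)$. Reversing the order of the $k$ added variables identifies the two conventions.

We use Weiss's description of $\tau_n$ by sphere bundles \cite[Propositions 4.2 and 5.2]{W}, see also \cite[Section 5]{BO}. Applied to the functor $E(V\oplus-)$ at the zero vector space, it gives a natural homeomorphism
\begin{equation}\label{eq:tau}
\tau_nE(V)\cong\bigl\{\text{families of maps } S(W^{n+1})\to E(V\oplus W),\text{ natural in }W\in\J\bigr\}.
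\end{equation}
Here $W^{n+1}$ is the sum of $n+1$ copies of $W$. The unit sends a point of $E(V)$ to the family of constant maps at its images.

Restricting families along $[n-1]\subset[n]$ and $W^n\subset W^{n+1}$ gives unital maps $T_n\to T_{n-1}$ and $\tau_n\to\tau_{n-1}$. These induce the maps $P_nF\to P_{n-1}F$ of the \textbf{Goodwillie tower} and $\TT_nE\to\TT_{n-1}E$ of the \textbf{Weiss tower}.

Apart from \eqref{eq:tau}, the only result we take from either calculus is the following, which says that the approximations exist. See \cite[Theorem 1.8 and its proof]{G3} or \cite[Section 6.1.1]{L} for the first part, and \cite[Theorem 6.3]{W} with \cite{Werr} for the second.

\begin{theorem}[Goodwillie, Weiss]\label{thm:exist}
The functors $P_n$ and $\TT_n$ preserve equivalences. Moreover:
\begin{enumerate}
\item For every $F\in\W\Top$, the functor $P_nF$ is $n$-excisive and $P_n(\eta_F)$ is an equivalence. If $F$ is $n$-excisive, then $\eta_F\colon F\to P_nF$ is an equivalence.
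\item For every $E\in\J_0\Top$, the functor $\TT_nE$ is $n$-polynomial and $\TT_n(\eta_E)$ is an equivalence. If $E$ is $n$-polynomial, then $\eta_E\colon E\to\TT_nE$ is an equivalence.
\end{enumerate}
\end{theorem}

\section{Comparison of the towers under \texorpdfstring{$S^*$}{S*}}\label{sec:towers}

In this section we construct the maps $\alpha$ and $\beta$ and deduce the main theorem. Both maps are given by formulas. To see that they are continuous we use one standard fact: a continuous surjection of compact Hausdorff spaces is a quotient map, and remains one after taking the product with any space.

\subsection{From Goodwillie's construction to Weiss's}

We begin by extending Weiss's construction from spheres to all finite complexes.

\begin{definition}
For $F\in\W\Top$, let $A_nF(X)$ be the space of families of maps
\[
a_W\colon S(W^{n+1})\lra F_X(S(W))
\]
that are natural in $W\in\J$. This defines an endofunctor $A_n$ of $\W\Top$. The unit is given by constant families, and $A_n\to A_{n-1}$ by restriction along $W^n\subset W^{n+1}$.
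\end{definition}

Since $S^V\wedge S(W)^\diamond=S^{V\oplus W}$, formula \eqref{eq:tau} says that $S^*A_n=\tau_nS^*$, compatibly with the units and the restriction maps. Hence, as towers under $S^*F$,
\begin{equation}\label{eq:restrict}
S^*A_n^\infty F=\TT_nS^*F .
\end{equation}

\begin{proposition}\label{prop:alpha}
There are unital maps $\alpha\colon T_n\to A_n$ that commute with the restriction maps $T_n\to T_{n-1}$ and $A_n\to A_{n-1}$.
\end{proposition}

\begin{proof}
Let $s=(s_B\colon\Delta^B\to F_X(B))$ be a point of $T_nF(X)$. The sphere $S(W^{n+1})$ is the join of $n+1$ copies of $S(W)$. That is, there is a continuous surjection of compact Hausdorff spaces
\[
\coprod_{\emptyset\neq B\subseteq[n]}\Delta^B\times S(W)^B\lra S(W^{n+1}),
\]
sending $(t,u)$ to the point $w$ with $w_i=\sqrt{t_i}\,u(i)$ for $i\in B$ and $w_i=0$ otherwise. Regard $u$ as a map $B\to S(W)$ and put
\[
\alpha(s)_W(w)=F_X(u)\bigl(s_B(t)\bigr).
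\]
As the maps $s_B$ are compatible, the right hand side is unchanged if we shrink $B$ to $\{i\mid w_i\neq0\}$, and then $t$ and $u$ are determined by $w$. So the formula is well defined, and it is continuous in $(s,w)$ because the surjection is a quotient map. It is natural in $W$, $X$ and $F$, and takes constant families to constant families. If $w_n=0$ we may take $B\subseteq[n-1]$, which gives the compatibility with restriction.
\end{proof}

\subsection{Excisive functors and covers}

Next we produce a cube that every $n$-excisive functor takes to a cartesian cube. Given subcomplexes $L_i$, $i\in I$, of a simplicial complex, we write $L_B=\bigcup_{i\in B}L_i$ for $B\subseteq I$. In particular $L_\emptyset=\emptyset$.

\begin{lemma}\label{lem:cover}
Let $(L_i)_{i\in I}$ be a finite family of subcomplexes of a finite simplicial complex $K$. Suppose that, given any $n$ or fewer simplices of $K$, some $L_i$ contains none of them. If $F$ is $n$-excisive, then the cube $B\mapsto F_X(L_B)$ is cartesian for every $X\in\W$.
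\end{lemma}

\begin{proof}
We show that $B\mapsto F_X(M\cup L_B)$ is cartesian for every subcomplex $M$ of $K$, by induction on the number of simplices outside $M$. The lemma is the case $M=\emptyset$. Call a simplex \emph{minimal} if it is not in $M$ but all its proper faces are. Every simplex outside $M$ has a minimal face.

Suppose there are at most $n$ minimal simplices, as happens when $M=K$. Some $L_i$ contains none of them, so $L_i\subseteq M$. All maps of the cube in direction $i$ are then identities, so the cube is cartesian.

Otherwise choose distinct minimal simplices $\sigma_0,\dots,\sigma_n$, and put $M_D=M\cup\bigcup_{j\in D}\sigma_j$ for $D\subseteq[n]$. For fixed $B$, each square face of the $(n+1)$-cube $D\mapsto M_D\cup L_B$ consists of two subcomplexes with their intersection and their union. The functor $X\wedge(-)^\diamond$ takes such squares to homotopy pushouts. Since $F$ is $n$-excisive, the map
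\[
F_X(M\cup L_B)\lra\holim_{\emptyset\neq D\subseteq[n]}F_X(M_D\cup L_B)
\]
is therefore a weak equivalence, natural in $B$. For $D\neq\emptyset$ the cube $B\mapsto F_X(M_D\cup L_B)$ is cartesian by induction. A homotopy limit of cartesian cubes is cartesian, which completes the step.
\end{proof}

We apply this to the sphere $S^n=S(\R^{n+1})$. Put $\delta=1/\sqrt{n+2}$ and fix a triangulation of $S^n$ whose simplices have Euclidean diameter at most $\delta$.

\begin{definition}\label{def:C}
Let $I$ be the set of $n$-tuples of vertices of this triangulation. For $i=(v_1,\dots,v_n)\in I$, let $L_i$ be the subcomplex of simplices that have none of the $v_j$ as a vertex. Put
\[
C_nF(X)=\holim_{\emptyset\neq B\subseteq I}F_X(L_B).
\]
This defines an endofunctor $C_n$ of $\W\Top$, with unit given by constant families.
\end{definition}

\begin{corollary}\label{cor:C}
If $F$ is $n$-excisive, then $\eta\colon F\to C_n^\infty F$ is an equivalence.
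\end{corollary}

\begin{proof}
Given at most $n$ simplices, choose $i\in I$ that includes a vertex of each. Then $L_i$ contains none of them, so $F\to C_nF$ is an equivalence by Lemma \ref{lem:cover}. In particular $C_nF$ is again $n$-excisive. Repeating the argument, every map in the telescope is an equivalence.
\end{proof}

\subsection{From Weiss's construction to the cover}

The complement of each $L_i$ lies close to a hyperplane. We express this by a quadratic form, and then interpolate linearly between the forms.

Identify $W^{n+1}$ with $\Hom(\R^{n+1},W)$, with the Hilbert--Schmidt norm. For a subcomplex $L\subseteq S^n$, let $Z_L$ be the space of linear maps $N\colon\R^{n+1}\to\R^{n+1}$ such that $|N|=1$ and $S(\im N)\subseteq L$.

\begin{lemma}\label{lem:matrices}
There are maps $m_B\colon\Delta^B\to Z_{L_B}$, for $\emptyset\neq B\subseteq I$, that are compatible with inclusions of subsets.
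\end{lemma}

\begin{proof}
For $i=(v_1,\dots,v_n)$, choose a line in $\R^{n+1}$ orthogonal to $v_1,\dots,v_n$, and let $\pi_i$ be the orthogonal projection onto it. The symmetric operator $Q_i=\pi_i-\delta^2\,\id$ has trace $1-(n+1)\delta^2>0$. A point $x\in S^n\setminus L_i$ lies in a simplex with some $v_j$ as a vertex, so $|\pi_ix|=|\pi_i(x-v_j)|\leqslant\delta$. Hence
\begin{equation}\label{eq:negative}
\langle Q_ix,x\rangle=|\pi_ix|^2-\delta^2\leqslant0\qquad\text{for }x\in S^n\setminus L_i .
\end{equation}

For $t\in\Delta^B$, put $Q_t=\sum_{i\in B}t_iQ_i$. Let $Q_t^+=\frac12\bigl(Q_t+\sqrt{Q_t^2}\,\bigr)$ be its positive part, which depends continuously on $t$. It is nonzero because $Q_t$ has positive trace. Its image is the sum of the eigenspaces of $Q_t$ with positive eigenvalue, so a unit vector $x$ in the image has $\langle Q_tx,x\rangle>0$. Then $\langle Q_ix,x\rangle>0$ for some $i\in B$, and $x\in L_i$ by \eqref{eq:negative}. We may therefore take $m_B(t)=Q_t^+/|Q_t^+|$.
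\end{proof}

\begin{proposition}\label{prop:beta}
There is a unital map $\beta\colon A_n\to C_n$.
\end{proposition}

\begin{proof}
Let $a=(a_W)$ be a point of $A_nF(X)$ and let $L\subseteq S^n$ be a subcomplex. An element $N\in Z_L$ with image $U$ can be regarded as a point of $S(U^{n+1})$. Define $\bar a_L(N)$ to be the image of $a_U(N)$ under
\[
F_X(S(U))\lra F_X(L).
\]

We check that $\bar a_L(N)$ is continuous in $(a,N)$. Consider the pairs $(f,N')$, where $1\leqslant d\leqslant n+1$, the map $f\colon\R^d\to\R^{n+1}$ is an isometric embedding with $f(S^{d-1})\subseteq L$, and $N'\in S(\Hom(\R^{n+1},\R^d))$. These pairs form a compact Hausdorff space, which maps onto $Z_L$ by $(f,N')\mapsto fN'$. Naturality of $a$, applied to the embedding $f^{-1}\colon\im(fN')\to\R^d$, gives
\[
\bar a_L(fN')=F_X\bigl(f\colon S^{d-1}\to L\bigr)\bigl(a_{\R^d}(N')\bigr).
\]
The right hand side is continuous in $(a,f,N')$, and the surjection is a quotient map, so the claim follows.

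The maps $\bar a_L\colon Z_L\to F_X(L)$ are compatible with inclusions of subcomplexes. By Lemma \ref{lem:matrices}, the composites
\[
\beta(a)_B=\bar a_{L_B}\circ m_B\colon\Delta^B\lra F_X(L_B)
\]
form a point of $C_nF(X)$. This formula is natural in $X$ and $F$, and takes constant families to constant families.
\end{proof}

\subsection{Agreement of the towers}

By Proposition \ref{prop:alpha} and \eqref{eq:restrict}, iterating $\alpha$ and restricting to spheres gives a strictly commuting map of towers under $S^*F$, natural in $F$:
\[
S^*\alpha\colon S^*P_nF\lra\TT_nS^*F,\qquad n\geqslant0 .
\]

\begin{theorem}\label{thm:main}
For every $F\in\W\Top$ and every $n\geqslant0$, the map $S^*\alpha\colon S^*P_nF\to\TT_nS^*F$ is an equivalence. Thus the restriction of the Goodwillie tower of $F$ is equivalent to the Weiss tower of $S^*F$.
\end{theorem}

\begin{proof}
Write $p\colon F\to P_nF$ for the unit, and put $G=C_n^\infty P_nF$. By Corollary \ref{cor:C} the unit $e\colon P_nF\to G$ is an equivalence, so $G$ is $n$-excisive. Consider the maps
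\[
F\overset{p}{\lra}P_nF\overset{\alpha}{\lra}A_n^\infty F\overset{\gamma}{\lra}G,
\qquad\text{where }\gamma=C_n^\infty(p)\circ\beta .
\]
Since $\alpha$ and $\beta$ are unital, $\alpha p$ is the unit of $A_n^\infty$, and $\gamma\alpha p=ep$.

Apply $P_n$ to the last equation. Both $P_n(p)$ and $P_n(e)$ are equivalences by Theorem \ref{thm:exist}, and hence so is $P_n(\gamma\alpha)$. The source and target of $\gamma\alpha$ are $n$-excisive, so $\gamma\alpha$ is itself an equivalence.

Now restrict to spheres and apply $\TT_n$. Using \eqref{eq:restrict}, and omitting $S^*$ from the names of maps, we obtain a commutative diagram
\[
\xymatrix@C+0.4cm{
S^*F\ar[r]^-{p}\ar[d]_{\eta}
& S^*P_nF\ar[r]^-{\alpha}\ar[d]_{\eta}
& \TT_nS^*F\ar[r]^-{\gamma}\ar[d]_{\eta}^{\simeq}
& S^*G\ar[d]^{\eta}\\
\TT_nS^*F\ar[r]^-{\TT_np}
& \TT_nS^*P_nF\ar[r]^-{\TT_n\alpha}
& \TT_n\TT_nS^*F\ar[r]^-{\TT_n\gamma}
& \TT_nS^*G .
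}
\]
In the top row $\alpha p$ is the unit of $\TT_n$. By Theorem \ref{thm:exist}, both $\TT_n(\alpha p)$ and the marked arrow are equivalences. So is $\TT_n(\gamma\alpha)$, by the previous paragraph. Two-out-of-six in the bottom row shows that $\TT_n\gamma$ is an equivalence. The right hand square then shows that $\eta\gamma$ is an equivalence. As $\gamma\alpha$ and $\eta\gamma$ are both equivalences, two-out-of-six shows that $\alpha\colon S^*P_nF\to\TT_nS^*F$ is an equivalence.
\end{proof}

Taking $F$ to be analytic gives \cite[Theorem 3.5]{BE}.

\section{Application: Layers and convergence}\label{sec:app}

In this section we record what the theorem says about the rest of the two towers. Let $D_n^GF$ and $D_n^WE$ be the homotopy fibres of $P_nF\to P_{n-1}F$ and $\TT_nE\to\TT_{n-1}E$. A functor is \textbf{$n$-homogeneous} if it is $n$-excisive, respectively $n$-polynomial, and its $(n-1)$st approximation is objectwise weakly contractible.

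\begin{corollary}
Let $F\in\W\Top$.
\begin{enumerate}
\item If $F$ is $n$-excisive then $S^*F$ is $n$-polynomial. If $F$ is $n$-homogeneous then so is $S^*F$.
\item The Weiss tower of $S^*F$ converges to $F(S^V)$ at $V$ if and only if the Goodwillie tower of $F$ converges to $F(S^V)$ at $S^V$.
\item There is a natural equivalence $S^*D_n^GF\to D_n^WS^*F$.
\item Let $\Theta$ be a spectrum with $\Sigma_n$-action such that $D_n^GF(X)\simeq\Omega^\infty(\Theta\wedge X^{\wedge n})_{h\Sigma_n}$, naturally in $X$. Then, with $\Psi=O(n)_+\wedge_{h\Sigma_n}\Theta$,
\[
D_n^WS^*F(V)\simeq\Omega^\infty\bigl(\Psi\wedge S^{\R^n\otimes V}\bigr)_{hO(n)} .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
If $F$ is $n$-excisive, then $S^*F\simeq S^*P_nF\simeq\TT_nS^*F$, which is $n$-polynomial. The statement about homogeneous functors follows from the theorem in degree $n-1$. For (2) and (3), take homotopy limits and homotopy fibres in the equivalence of towers.

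Part (4) follows from (3) by the change of groups used in \cite[Proposition 3.1]{BE}. The group $\Sigma_n$ acts on $(S^V)^{\wedge n}=S^{\R^n\otimes V}$ through $O(n)$, so
\[
\Psi\wedge S^{\R^n\otimes V}\simeq O(n)_+\wedge_{h\Sigma_n}\bigl(\Theta\wedge(S^V)^{\wedge n}\bigr).
\]
Now take homotopy orbits under $O(n)$.
\end{proof}

Our last statement is known for analytic functors, see \cite[Proposition 4.6]{AM}. Nervo \cite[Section 1.1]{N} remarks that he could find no reference avoiding that hypothesis.

\begin{corollary}
If a map $f$ in $\W\Top$ is a weak equivalence on all spheres, then so is $P_nf$ for every $n$.
\end{corollary}

\begin{proof}
The map $S^*f$ is an equivalence, hence so is $\TT_nS^*f$. Theorem \ref{thm:main} identifies this map with $S^*P_nf$.
\end{proof}

\end{document}
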